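# Yang–Mills theory on quantum Heisenberg manifolds: compactness, moduli spaces and non-minimal critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an Uhlenbeck-type compactness theorem, and global existence of the Yang–Mills flow, for the Connes–Rieffel functional on a class of noncommutative three-manifolds. The class contains all quantum Heisenberg manifolds and all noncommutative three-tori. We then solve the Yang–Mills minimization problem for every projective module over every quantum Heisenberg manifold, finding the minimum and the moduli space of minimizers. Finally, we construct critical points of arbitrarily large energy that are not direct sums of constant curvature connections.

## 1. Introduction

Let $A$ be a unital C\*-algebra with a strongly continuous action $\alpha$ of a Lie group $G$ and a faithful invariant tracial state $\tau$. Let $\delta$ be the action of $\mathfrak g$ on the smooth subalgebra $A^\infty$. Fix any inner product on $\mathfrak g$, with orthonormal basis $(e_i)$.

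A *module* is a nonzero finitely generated projective Hermitian right $A^\infty$-module $E$. We write $\tau_E$ for the induced trace on $\operatorname{End}E$, $\|\cdot\|_q$ for its $L^q$-norms, and $\dim E=\tau_E(1)$. All connections are compatible with the Hermitian structure. Following Connes and Rieffel [CR], put
$$F(v,w)=[\nabla_v,\nabla_w]-\nabla_{[v,w]},\qquad \mathrm{YM}(\nabla)=\|F\|_2^2=\sum_{i<j}\|F(e_i,e_j)\|_2^2 .$$
Connections carry the $C^\infty$ topology, and the gauge group is the unitary group of $\operatorname{End}E$. The *moduli space* $\mathcal M(E)$ is the space of global minimizers modulo gauge.

### Quantum Heisenberg manifolds

Let $c\ge1$ be an integer, $\theta=(2\hbar\mu,2\hbar\nu)\in\mathbb R^2$, and $e(t)=e^{2\pi it}$. Let $A_p$ be the space of continuous functions on $\mathbb R\times\mathbb T$ with
$$\phi(x+1,y)=e(cp(y-p\theta_2/2))\,\phi(x,y).$$
For $\phi\in A_p$ and $\psi\in A_q$ set $\phi\psi=\phi(\cdot)\psi(\cdot-p\theta)\in A_{p+q}$ and $\phi^*=\bar\phi(\cdot+p\theta)\in A_{-p}$.

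Rieffel's quantum Heisenberg manifold (QHM) $D^c_\theta$ is the C\*-completion of $\bigoplus_pA_p$ [R3]. Its trace is the integral of the component in $A_0=C(\mathbb T^2)$. The Heisenberg group acts by
$$(\alpha_{(r,s,t)}\phi)(x,y)=e\big(p(t+cs(x-r-p\theta_1/2))\big)\,\phi(x-r,y-s).\tag{1}$$
Its Lie algebra has a basis with $[X,Y]=cZ$, acting on $A_p$ by
$$\delta_X=-\partial_y+2\pi icp(x-p\theta_1/2),\qquad\delta_Y=-\partial_x,\qquad\delta_Z=2\pi ip .$$

### Previous results

For noncommutative two-tori, Connes and Rieffel [CR] showed that the minimizers are the constant curvature connections and that $\mathcal M(E)$ is a symmetric power of $\mathbb T^2$. Rieffel [R4] showed that every critical point is a direct sum of constant curvature connections.

Kang [K] began the corresponding program for QHMs by studying critical points on one module, Abadie's bimodule $\Xi$. Lee [L] found a minimizing constant curvature connection on $\Xi$ and showed that $\mathcal M(\Xi)$ is nontrivial. Kang, Luef and Packer [KLP] characterized the constant curvature critical points on $\Xi$ and studied some related modules. They also asserted that Lee's connection is not a global minimizer; see §7.

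On classical three-manifolds, compactness is due to Uhlenbeck [U], and global existence and convergence of the flow to Råde [Ra]. To my knowledge, no comparable compactness or flow theorem was known in the Connes–Rieffel setting, and no moduli space over a noncommutative QHM had been determined.

### New results

The analysis uses one hypothesis, a local Plancherel estimate.

**(P)** We have $\dim G=3$, and there are $r_0,C>0$ such that every continuous $k:\{v\in\mathfrak g:|v|\le r_0\}\to A$ satisfies
$$C^{-1}\int\|k(v)\|_2^2\,dv\le\Big\|\int k(v)\,\alpha_{\exp v}\,dv\Big\|_{HS}^2\le C\int\|k(v)\|_2^2\,dv .$$
Here $k(v)$ acts by left multiplication, and $HS$ is the Hilbert–Schmidt norm on $L^2(A,\tau)$.

For noncommutative three-tori, (P) is Parseval's identity. For $C(G/\Gamma)$ with $\Gamma$ a cocompact lattice, it is the formula for the Hilbert–Schmidt norm of an integral operator. We verify it for QHMs in §4.

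**Theorem A.** *Assume (P), and let $E$ be a module.*

1. *The Yang–Mills flow $\partial_t\nabla=-d_\nabla^*F$ has a unique smooth solution on $[0,\infty)$ for every initial connection, depending continuously on that connection. Along some sequence $t_j\to\infty$, the solution converges modulo gauge to a critical point.*
2. *$\mathrm{YM}$ attains its minimum. The critical points below any given energy form a compact space modulo gauge.*
3. *Every sequence of connections of bounded energy has, after gauge transformations, a subsequence converging in $L^q$ for all $q<6$.*

Now let $A=D^c_\theta$. Define $m=(m_1,m_2)$ and $r$ by
$$2\pi i\,m_1=\tau_E(F(Y,Z)),\qquad2\pi i\,m_2=\tau_E(F(X,Z)),\qquad\dim E=r+m\cdot\theta .$$
These are integers independent of $\nabla$ (§4). Let $n=\gcd(r,m_1,m_2)$. Let $g$ be the largest divisor of $c$ that divides $[E]$ in $K_0(A)\cong\mathbb Z^3\oplus\mathbb Z/c$. Write each rational number as $\lambda=a_\lambda/b_\lambda$ in lowest terms, with $b_\lambda>0$.

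**Theorem B.** *Let $c$, $\theta$ and the module $E$ be arbitrary.*

1. *The minimizers are exactly the connections whose curvature is a scalar form orthogonal to $X^*\wedge Y^*$. If $X,Y,Z$ are orthonormal, then*
$$\min\mathrm{YM}=\frac{4\pi^2(m_1^2+m_2^2)}{\dim E}.$$
2. *There is a homeomorphism*
$$\mathcal M(E)\cong\coprod_{(j_\lambda)}\ \prod_{\lambda\in\mathbb Q\cap[0,c)}\operatorname{Sym}^{j_\lambda}(\mathbb T^2).$$
*The union is over all families of integers $j_\lambda\ge0$ with $\sum j_\lambda b_\lambda=n$ and $\sum j_\lambda a_\lambda\equiv g\pmod c$.*
3. *If $n=1$, then $\mathcal M(E)\cong\mathbb T^2$; this includes $E=\Xi$. If $n\geq2$, then $\mathcal M(E)$ is disconnected.*

**Theorem C.** *Let $E$ be a module over $D^c_\theta$, and suppose that $\theta\notin\mathbb Q^2$ or $n\ge2$. Then $E$ carries critical points of arbitrarily large energy whose curvature is not parallel. In particular, they are not direct sums of constant curvature connections.*

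Thus, when $\theta\notin\mathbb Q^2$, the analogue of Rieffel's description of critical points fails on every module. We do not classify the non-minimal critical points.

The main new tool is a Sobolev inequality on $\operatorname{End}E$ whose constant depends only on $\mathrm{YM}(\nabla)$. Classically, Kato's inequality gives a constant independent of the bundle and the connection. That is impossible here, because $\dim E$ can be arbitrarily small while $\|1\|_6/\|1\|_2=(\dim E)^{-1/3}$. There are also no charts on which to fix a gauge. We replace Kato's inequality by submultiplicativity of the Hilbert–Schmidt norm, and local gauges by global frames of eigenvectors.

## 2. A gauge-invariant Sobolev inequality

We assume (P) throughout §§2–3.

Write $\nabla_i=\nabla_{e_i}$ on $E$, and $\nabla_ix=[\nabla_{e_i},x]$ on $\operatorname{End}E$. These operators are skew-symmetric in $L^2$. Let $\nabla^j$ denote the array of all $j$-fold derivatives, and let $\Delta=-\sum\nabla_i^2$. Estimates for endomorphisms also apply to elements of $E$, viewed as off-diagonal endomorphisms of $E\oplus A^\infty$.

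Realize $E=p(A^\infty)^N$. Then $\nabla_v$ is a bounded perturbation of $\delta_v$, so
$$U_v:=\exp\nabla_v=u(v)\,\alpha_{\exp v},$$
where $u(v)$ is a smooth family of partial isometries from $\alpha_{\exp v}(p)$ to $p$. The operator $U_v$ is unitary on $L^2(E)$, and $\operatorname{Ad}U_v$ is a trace-preserving automorphism of $\operatorname{End}E$. Hence
$$\|U_v\xi-\xi\|_2\le|v|\,\|\nabla\xi\|_2,\qquad\|\operatorname{Ad}U_v(x)-x\|_2\le|v|\,\|\nabla x\|_2.\tag2$$

Let $k$ take values in $\operatorname{End}E$ and be supported in $|v|\le r_0$. Applying (P) to the matrix entries of $k(v)u(v)$ gives
$$\Big\|\int k(v)U_v\,dv\Big\|^2_{HS}\asymp\int\|k(v)\|_2^2\,dv.\tag3$$
The constants in (3) do not depend on $E$ or $\nabla$.

For small $v,w$ put $v\cdot w=\log(\exp v\exp w)$. Let $R_w$ be the right-invariant vector field of $w$, written in exponential coordinates.

**Lemma 1.** *For small $v$ we have $R_wU_v=(\nabla_w+\Omega_w(v))U_v$, where*
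$$\Omega_w(v)=\int_0^1\operatorname{Ad}U_{(1-t)v}\big(F(v,b_w(v,t))\big)\,dt.\tag4$$
*The $\mathfrak g$-valued function $b_w$ is smooth, linear in $w$, and depends only on $G$. For small $v,w$ we have $U_vU_w=h(v,w)U_{v\cdot w}$, where $h(v,w)\in\operatorname{End}E$ is unitary and*
$$\|h(v,w)-1\|_2\le C(|v|+|w|)^2\|F\|_2 .$$

*Proof.* Put $v_s=(sw)\cdot v$ and $\gamma=\exp(tv_s)$. Let $a=(\partial_t\gamma)\gamma^{-1}=v_s$ and $b=(\partial_s\gamma)\gamma^{-1}$. The Maurer–Cartan equation $\partial_sa-\partial_tb+[a,b]=0$ gives
$$[\partial_t-\nabla_a,\ \partial_s-\nabla_b]=F(a,b).$$
So $W=(\partial_s-\nabla_b)U_{tv_s}$ satisfies $(\partial_t-\nabla_a)W=F(a,b)U_{tv_s}$, and $W=0$ at $t=0$. Since $b=w$ at $t=1$, Duhamel's formula at $s=0$ gives (4).

The unitaries $Q(s)=U_{-sv}U_{(sv)\cdot w}U_{-w}\in\operatorname{End}E$ therefore satisfy $Q(0)=1$ and
$$Q'=\operatorname{Ad}U_{-sv}\big(\Omega_v((sv)\cdot w)\big)\,Q.$$
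Now use $\|\Omega_v(z)\|_2\le C|v||z|\|F\|_2$ and $h=\operatorname{Ad}U_v(Q(1)^{-1})$. ∎

Fix a smooth probability density $\varphi$ supported in the unit ball of $\mathfrak g$, and put
$$S_\ell=\int\ell^{-3}\varphi(v/\ell)\,U_v\,dv .$$
This is a contraction. For $\ell\le r_0$, (2) and (3) give
$$\|\xi-S_\ell\xi\|_2\le\ell\|\nabla\xi\|_2,\qquad\|xS_\ell\|_{HS}\asymp\ell^{-3/2}\|x\|_2.\tag5$$

**Lemma 2.** *There are $\ell_0\in(0,r_0]$ and $C$, independent of $E$ and $\nabla$, such that for $0\le x\le1$ in $\operatorname{End}E$ and $0<\ell\le\ell_0$,*
$$\|x^2\|_2\le C\big(\ell^{-3/2}\|x\|_2^2+\ell\|\nabla x\|_2+\ell^2\|F\|_2\big).$$

*Proof.* The operator $(xS_\ell)^2$ is an average, over $|v|,|w|\le\ell$, of
$$x\operatorname{Ad}U_v(x)\,h(v,w)\,U_{v\cdot w}.$$
By (2) and Lemma 1, each coefficient of $U_{v\cdot w}$ lies within
$$\varepsilon=\ell\|\nabla x\|_2+C\ell^2\|F\|_2$$
of $x^2$ in $L^2$.

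Let $\psi$ be the probability density of $z=v\cdot w$. Then $(xS_\ell)^2=\int k(z)U_z\,dz$, where $\|k(z)-\psi(z)x^2\|_2\le\varepsilon\psi(z)$. The support of $\psi$ has volume $O(\ell^3)$, so $\|\psi\|_{L^2}\ge C^{-1}\ell^{-3/2}$. By (3) and (5),
$$C^{-1}\ell^{-3/2}(\|x^2\|_2-\varepsilon)\le\|(xS_\ell)^2\|_{HS}\le\|xS_\ell\|_{HS}^2\le C\ell^{-3}\|x\|_2^2 .\qquad∎$$

**Proposition 3.** *If $\|F\|_2\le K$, then every $y\in\operatorname{End}E$ satisfies*
$$\|y\|_6\le C_K(\|\nabla y\|_2+\|y\|_2),\tag6$$
$$\|y\|_\infty\le C_K(\dim E)^{1/6}\|(1+\Delta)y\|_2.\tag7$$
*The constant $C_K$ is otherwise independent of $E$ and $\nabla$.*

*Proof.* We combine Lemma 2 with the truncation arguments of Maz'ya and of De Giorgi and Stampacchia. It suffices to take $y=y^*$ and to bound its positive part $y_+$.

For a smooth real function $f$, let $f^{[1]}(s,t)=(f(s)-f(t))/(s-t)$. The derivative $\nabla_if(y)$ is obtained by applying to $\nabla_iy$ the function $f^{[1]}$ of the commuting operators of left and right multiplication by $y$. So there is a positive measure $\rho$ on $\mathbb R^2$, of mass $\|\nabla y\|_2^2$, with
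$$\|\nabla f(y)\|_2^2=\int(f^{[1]})^2\,d\rho,\qquad\langle\nabla y,\nabla f(y)\rangle=\int f^{[1]}\,d\rho.\tag8$$
Put $\sigma(s)=\tau_E(1_{(s,\infty)}(y))$ and $\sigma_k=\sigma(2^k)$ for $k\in\mathbb Z$.

*Proof of (6).* Choose a smooth $\chi$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$, and $0\le\chi'\le2$. Let $x_k=\chi(2^{-k}y)$ and $a_k=\|\nabla x_k\|_2$. The functions $2^k\chi(2^{-k}\cdot)$ are increasing, and their derivatives sum to at most $2$. Thus (8) gives
$$\sum_k4^ka_k^2\le4\|\nabla y\|_2^2.$$
Also $\sum4^k\sigma_k\le C\|y\|_2^2$.

Apply Lemma 2 to $x_k$ with $\ell=R\sigma_k^{1/3}$. Provided $0<\ell\le\ell_0$, we get
$$\sigma_{k+1}^{1/2}\le C\big(R^{-3/2}\sigma_k^{1/2}+R\sigma_k^{1/3}a_k+R^2K\sigma_k^{2/3}\big).$$
Choose $R$ large, and then $\sigma_*=\sigma_*(K)>0$ small. For $\sigma_k\le\sigma_*$, Young's inequality gives $\sigma_{k+1}^{1/2}\le\frac1{27}\sigma_k^{1/2}+Ca_k^3$. For $\sigma_k>\sigma_*$, we have $\sigma_{k+1}^{1/3}\le\sigma_*^{-2/3}\sigma_k$. In both cases
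$$\sigma_{k+1}^{1/3}\le\tfrac19\sigma_k^{1/3}+C_K(a_k^2+\sigma_k).$$
Multiply by $4^{k+1}$ and sum. The sum $\sum4^k\sigma_k^{1/3}$ is finite, so the first term on the right can be absorbed. Hence
$$\|y_+\|_6^2\le4\Big(\sum_k64^k\sigma_k\Big)^{1/3}\le4\sum_k4^k\sigma_k^{1/3}\le C_K(\|\nabla y\|_2^2+\|y\|_2^2).$$

*Proof of (7).* Let $M=\|(1+\Delta)y\|_2$ and $0\le s<t$. Choose a smooth $f$ equal to $0$ below $s$ and to $1$ above $t$, with $0\le f'\le L=2/(t-s)$. Then $(f^{[1]})^2\le Lf^{[1]}$ and $f(y)^2\le Lyf(y)$. By (6) and (8),
$$\sigma(t)^{1/3}\le\|f(y)\|_6^2\le C_KL\,\langle(1+\Delta)y,f(y)\rangle\le\frac{C_K'M}{t-s}\,\sigma(s)^{1/2}.$$
Put $T=8C'_KM(\dim E)^{1/6}$. Induction gives $\sigma(T(1-2^{-j}))\le64^{-j}\dim E$. Hence $\sigma(T)=0$, that is, $y\le T$. ∎

## 3. Compactness and the flow

Let $H^k$ be the space of $C^k$-vectors in $L^2(A)$. We use standard facts about unitary representations [N, Ro]: $A^\infty$ is dense in each $H^k$, and the Laplacian is self-adjoint with $\operatorname{Dom}\Delta^{k/2}=H^k$.

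Proposition 3 for the trivial connection shows that $H^2\subset A$, that $H^k$ is a Banach algebra for $k\ge2$, and that $\bigcap_k H^k=A^\infty$. By (5), the inclusions $H^{k+1}\subset H^k$ are compact. We draw four consequences.

- Bounded subsets of $A^\infty$ are precompact.
- Every connection Laplacian, being a first-order perturbation of the Laplacian of $\delta$, has an orthonormal basis of smooth eigenvectors in $L^2(E)$.
- The parallel endomorphisms of a connection form a finite-dimensional algebra, since they satisfy $\|x\|_{H^1}\le C\|x\|_2$.
- Gauge equivalence is a closed relation, so the quotient is Hausdorff. Indeed, if $u(\nabla^0+a)u^*=\nabla^0+a'$, then $\nabla^0u=ua-a'u$. By induction, $C^\infty$ bounds on $a$ and $a'$ give $C^\infty$ bounds on $u$.

**Proposition 4.** *Suppose that for every $j\ge0$ the norms $\|\nabla^jF\|_2$ are bounded along a sequence of connections on $E$. Then a subsequence converges in $C^\infty$ after gauge transformations.*

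*Proof.* All bounds below are uniform along the sequence. By (7), each $\|\nabla^jF\|_\infty$ is bounded. Put $\|x\|_{C^j}=\sum_{i\le j}\|\nabla^ix\|_\infty$ and $S=S_{\ell_0}$.

*Step 1: each $\|\nabla^j\circ S\|_{HS}$ is bounded.* For $x(t)=\operatorname{Ad}U_{tv}(x)$ we have
$$(\partial_t-\nabla_v)\nabla^jx(t)=[\nabla^j,\nabla_v]x(t).$$
The right side is bounded by $C\|x(t)\|_{C^j}$. By Gronwall's inequality, $\operatorname{Ad}U_v$ is bounded on each $C^j$ for $|v|\le\ell_0$. Hence $\Omega_w(v)$ is bounded in each $C^j$.

The same holds for all $v$-derivatives of $\Omega_w$. This follows by induction on their order, from (4) and
$$R_w\operatorname{Ad}U_v(x)=[\nabla_w+\Omega_w(v),\operatorname{Ad}U_v(x)].$$
Lemma 1 and integration by parts give
$$\nabla_w\circ\int kU_v\,dv=\int(\nabla_wk-k\Omega_w+R_w^{\mathsf t}k)\,U_v\,dv,$$
where $R_w^{\mathsf t}$ is the formal transpose of $R_w$. Iterate this identity and apply (3).

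*Step 2: low eigenvectors generate $E$ uniformly.* Let $\Pi$ be the spectral projection of $\Delta$ on $L^2(E)$ for $[0,\Lambda]$. Apply (7) and $\|x\xi\|_2\le\|x\|_2\|\xi\|_\infty$ to the images under $(1-\Pi)S$ of an orthonormal basis. With Step 1, this gives
$$\|x(1-\Pi)S\|_{HS}\le C\|x\|_2\,\|(1+\Delta)(1-\Pi)S\|_{HS}\le C\Lambda^{-1}\|x\|_2 .$$
By (5), we can fix $\Lambda$ and $\kappa>0$ so that
$$\|x\Pi\|_{HS}\ge\|x\Pi S\|_{HS}\ge\kappa\|x\|_2\qquad(x\in\operatorname{End}E).$$
Let $\xi_1,\dots,\xi_N$ be an orthonormal eigenbasis of the range of $\Pi$, and put $h=\sum\xi_i\langle\xi_i,\cdot\rangle\in\operatorname{End}E$. Since $\|x\Pi\|^2_{HS}=\tau_E(xhx^*)$, we conclude that $h\ge\kappa^2$.

The number $N$ is bounded. Indeed, if $\ell\sqrt\Lambda\le\frac12$, then $\|S_\ell\xi_i\|_2\ge\frac12$ by (5), so $N\le4\|S_\ell\|_{HS}^2$. We pass to a subsequence on which $N$ is constant.

*Step 3: choice of gauge.* The commutator $[\Delta,\nabla^j]$ has order at most $j+1$ and bounded coefficients. So the identity
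$$\|\nabla^{j+1}\xi_i\|_2^2=\langle\Delta\nabla^j\xi_i,\nabla^j\xi_i\rangle$$
bounds all $\|\nabla^j\xi_i\|_2$ inductively. By (7), all $\|\xi_i\|_{C^j}$ are bounded. Since $h\ge\kappa^2$, the same is true of $\zeta_i=h^{-1/2}\xi_i$.

The map $T\eta=(\langle\zeta_i,\eta\rangle)_i$ is a unitary from $E$ onto $p(A^\infty)^N$, where $p=(\langle\zeta_i,\zeta_j\rangle)$. It carries $\nabla$ to $p\delta+\Gamma$, where $\Gamma=(\langle\zeta_i,\nabla\zeta_j\rangle)$. By compatibility, $p$ and $\Gamma$ are bounded in $C^\infty$.

Index the sequence by $k$, and pass to a subsequence on which $(p_k,\Gamma_k)\to(p_\infty,\Gamma_\infty)$. For large $k$ there are unitaries $w_k\to1$ in $M_N(A^\infty)$ with $w_kp_kw_k^*=p_\infty$. For a fixed large $k_0$, the gauge transformations $(w_{k_0}T_{k_0})^{-1}w_kT_k$ make the connections converge. ∎

Let $d_\nabla$ be the covariant Chevalley–Eilenberg differential on $\operatorname{End}E$-valued forms. Then $d_\nabla F=0$, and the gradient of $\mathrm{YM}$ is $2d_\nabla^*F$. Along the flow,
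$$\frac d{dt}\mathrm{YM}=-2\|d_\nabla^*F\|_2^2.\tag9$$

**Lemma 5.** *Consider a smooth solution of the flow with $\|F(0)\|_2\le K$, and put $y_k=\sum_{j\le k}\|\nabla^jF\|_2^2$. For $k\ge1$,*
$$y_k(t)\le C_{K,k}(1+t^{-k}),\qquad y_k(t)\le\max(y_k(0),C_{K,k}).$$

*Proof.* The Bianchi identity gives $\partial_tF=-(d_\nabla d_\nabla^*+d_\nabla^*d_\nabla)F$. Commuting derivatives, we obtain
$$(\partial_t+\Delta)\nabla^jF=\sum_{i\le j+1}L_{ij}\nabla^iF+\sum_{i+l\le j}\nabla^iF*\nabla^lF .$$
Here the $L_{ij}$ are constant matrices, and $*$ denotes a constant-coefficient combination of products in either order.

Put $Q=(1+y_{k+1})^{1/2}$. The inequalities $\|\nabla x\|_2^2\le C\|x\|_2\|\nabla^2x\|_2$ and $\|F\|_2\le K$ give
$$\|\nabla^jF\|_2\le CQ^{j/(k+1)}\qquad(j\le k+1).$$
By (6) and $\|x\|_3^2\le\|x\|_2\|x\|_6$,
$$\|\nabla^jF\|_3\le CQ^{(j+1/2)/(k+1)}\qquad(j\le k).$$
Pair the evolution equation with $\nabla^jF$, apply Hölder's inequality, and sum over $j\le k$. This yields
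$$y_k'\le-2y_{k+1}+CQ^{(2k+3/2)/(k+1)} .$$
The exponent is less than $2$. Hence $y_k'\le C-y_{k+1}\le C'-\varepsilon y_k^{1+1/k}$ for some $\varepsilon>0$. Both bounds follow by ODE comparison. ∎

### Proof of Theorem A

*Short-time existence.* We use the DeTurck–Donaldson device. Write $\nabla=\nabla^0+a$, where $\nabla^0$ is the initial connection. The equation
$$\partial_ta=-d_\nabla^*F-d_\nabla d_{\nabla^0}^*a$$
has the form $(\partial_t+\Delta_0)a=\mathcal N(a)$. Here $\mathcal N$ is a polynomial in $a$ and $\nabla^0a$ with smooth coefficients, and is affine in $\nabla^0a$. For $k\ge2$, the map $\mathcal N:H^{k+1}\to H^k$ is Lipschitz on bounded sets, and
$$\|\mathcal N(a)\|_{H^k}\le C(\|a\|_{H^k})\,(1+\|a\|_{H^{k+1}}).$$
For small $t$ we have $\|e^{-t\Delta_0}\|_{H^k\to H^{k+1}}\le Ct^{-1/2}$. The contraction principle therefore gives a local solution in $H^3$. The displayed bound and Gronwall's inequality make it smooth on the same interval.

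Solve $u'=-u\,d^*_{\nabla^0}a$ with $u(0)=1$. Then $u$ is unitary, and $u\nabla u^*$ solves the Yang–Mills flow.

*Global existence.* By Lemma 5 and (7), all covariant derivatives of $\partial_ta=-d_\nabla^*F$ are bounded in norm. A $j$-fold $\nabla^0$-derivative of $\partial_ta$ is a polynomial in these and in the $\nabla^0$-derivatives of $a$ of order less than $j$. By induction, $a$ and $\partial_ta$ are bounded in $C^\infty$ on bounded time intervals, uniformly for bounded sets of initial data. Thus the solution extends past every finite time.

*Uniqueness and continuity.* The Hessian of $\mathrm{YM}$ in the direction $b$ is
$$2\|d_\nabla b\|_2^2+4\operatorname{Re}\langle F,b\wedge b\rangle\ge-C\|F\|_\infty\|b\|_2^2 .$$
Integrate this along the segment between two solutions. On bounded time intervals, their difference then satisfies $\|b(t)\|_2\le e^{Ct}\|b(0)\|_2$. This gives uniqueness. It also gives continuous dependence, because the $L^2$ and $C^\infty$ topologies agree on $C^\infty$-bounded sets.

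*Subconvergence.* By (9), $\|d_\nabla^*F\|_2\to0$ along some sequence $t_j\to\infty$. Lemma 5 and Proposition 4 finish part 1.

*Part 2.* Flow a minimizing sequence for time $1$, and apply Lemma 5 and Proposition 4. The same argument applies to critical points of bounded energy, which the flow fixes.

*Part 3.* Choose gauges and a subsequence so that the connections at time $1$ converge. The induction used for global existence, run backwards from time $1$, shows that the connections at each fixed $t\in(0,1]$ form a precompact set.

Lemma 5 and (6) give $\|d_\nabla^*F\|_2\le Ct^{-1/2}$ and $\|d_\nabla^*F\|_6\le Ct^{-1}$ on $(0,1]$. By interpolation, $\|d_\nabla^*F\|_q$ has a uniform integrable bound when $q<6$. Thus $\|\nabla(t)-\nabla(0)\|_q\to0$ uniformly as $t\to0$. The initial connections are therefore totally bounded in each such $L^q$, and a diagonal argument finishes the proof. ∎

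## 4. Modules over quantum Heisenberg manifolds

From now on $G$ is the Heisenberg group. We call a system a QHM if it is isomorphic to some $D^c_\theta$ for some choice of basis $X,Y,Z$ of $\mathfrak g$. The inner product on $\mathfrak g$ remains arbitrary. The invariant tracial state is unique, since it must vanish on $A_p$ for $p\ne0$ and restrict to Haar measure on $A_0$.

**Verification of (P).** Let $k(r,s,t)\in A$ be supported in $|r|,|s|,|t|<\frac12$, with components $k_q\in A_q$. By (1), the block of $\int k\,\alpha_{(r,s,t)}$ from degree $p$ to degree $p+q$ is an integral operator. Its squared Hilbert–Schmidt norm is
$$\int_{\mathbb T^2}\iint\Big|\int k_q(r,s,t)(x,y)\,e(pt)\,dt\Big|^2dr\,ds\,dx\,dy .$$
Summing over $p$ by Parseval's identity, and then over $q$, gives $\int\|k\|_2^2$. The change to exponential coordinates preserves Lebesgue measure. So (P) holds.

**Lemma 6.** *Let $G$ act on a unital C\*-algebra $B$, and let $[X,Y]=c'Z\neq0$ with $c'>0$. Suppose that $\exp Z$ acts trivially, and let $B_p$ be the spectral subspaces of the resulting circle action. Suppose that $B_0=C(\mathbb T^2)$, with $X,Y$ acting as $-\partial_y,-\partial_x$, and that $B_1B_1^*$ and $B_1^*B_1$ both span $B_0$.*

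*Then $c'$ is an integer, and there is $\theta'\in\mathbb T^2$ with $bf=f(\cdot-\theta')b$ for all $b\in B_1$ and $f\in B_0$. For any lift of $\theta'$ to $\mathbb R^2$, the system is isomorphic to $D^{c'}_{\theta'}$ after adding multiples of $Z$ to $X$ and $Y$.*

*Proof.* The equivalence bimodule $B_1$ consists of the sections of a Hermitian line bundle, with right action twisted by a homeomorphism [AE]. By equivariance the homeomorphism commutes with translations, so it is a translation.

The operators $\delta_X,\delta_Y$ define a unitary connection on this bundle with curvature $2\pi ic'$. Hence $c'\in\mathbb Z$. Up to isomorphism, two line bundles with connection on $\mathbb T^2$ having the same curvature differ by a constant one-form. Adding multiples of $Z$ to $X$ and $Y$ removes that difference.

Thus $(B_0,B_1)$ is equivariantly isomorphic to the corresponding pair for $D^{c'}_{\theta'}$. Since $1$ lies in the span of $B_1^*B_1$, the spaces $B_0$ and $B_1$ generate $B$. By [AEE, Theorem 3.1], a C\*-algebra with a circle action that is generated by these two subspaces is the crossed product $B_0\rtimes_{B_1}\mathbb Z$. This applies to both algebras. ∎

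Following Schwarz's idea for tori [S], we use Morita equivalences that carry connections. A *duality* is an $A$-module $P$ with a connection of scalar curvature, such that $\operatorname{End}P$, with the derivations $[\nabla_v,\cdot\,]$, is the smooth algebra of a QHM $B$.

Tensoring with $P$ identifies $K_0(B)$ with $K_0(A)$ and sends $[1_B]$ to $[P]$. It multiplies dimensions by $\dim P$, by uniqueness of the invariant trace. A tensor product of dualities is a duality.

For any module and any one-form $a$ we have
$$\tau_E(F_{\nabla+a}(v,w))=\tau_E(F_\nabla(v,w))-\tau_E(a_{[v,w]}).\tag{10}$$
So $m(E)$ is independent of $\nabla$, and $\operatorname{ch}=(\dim,m)$ is a homomorphism $K_0(A)\to\mathbb R^3$.

**Lemma 7.** *If $m\in\mathbb Z^2$ is primitive, $r\in\mathbb Z$, and $r+m\cdot\theta>0$, then there is a duality $P$ with $\operatorname{ch}P=(r+m\cdot\theta,m)$.*

*Proof.* Change coordinates by an element of $SL_2(\mathbb Z)$ with first row $m$. By Lemma 6 we may take the new $\theta_1$ to be $r+m\cdot\theta$. This reduces the claim to $m=(1,0)$, $r=0$ and $\theta_1>0$.

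Abadie's module $\Xi$ [A1] is the completion of $C_c(\mathbb R\times\mathbb T)$, with right action $f\phi=f(\cdot+p\theta)\,\phi(\cdot+p\theta)$ for $\phi\in A_p$. This is the complex conjugate of the model in [K, §1]. Its dimension is $\theta_1$. Its endomorphism algebra $B$ is the closed span of the spaces $B_k$ of operators
$$f\mapsto\psi(x,y)f(x+k,y),\qquad\text{where }\ \psi((x,y)+\theta)=e(ck(y+\theta_2/2))\,\psi(x,y).$$
Lee's connection [L; KLP, Appendix] is
$$\nabla_X=-\partial_y-\frac{\pi icx^2}{\theta_1},\qquad\nabla_Y=-\partial_x,\qquad\nabla_Z=-\frac{2\pi ix}{\theta_1}.\tag{11}$$
Its curvature is $F(X,Y)=F(X,Z)=0$ and $F(Y,Z)=2\pi i/\theta_1$. Thus $\operatorname{ch}\Xi=(\theta_1,1,0)$.

The operators (11) integrate to a covariant action on $\Xi$ of a central extension of $G$, by translations and quadratic phases. Let $P$ be the module of smooth vectors. Conjugation gives an action of $G$ on $B$, in which $\theta_1Z$ acts on $B_k$ as $2\pi ik$.

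The algebra $B_0$ consists of the continuous functions on the torus $(\mathbb R\times\mathbb T)/\mathbb Z\theta$, and $X,Y$ generate its translations. The space $B_1$ consists of the sections of a line bundle on this torus. After a change of basis of $\mathfrak g$, Lemma 6 shows that $B$ is a QHM. ∎

For a Hermitian vector bundle $V$ on $\mathbb T^2$, let $E_V=\Gamma^\infty(V)\otimes_{A_0^\infty}A^\infty$. In the Pimsner–Voiculescu sequence for $A_0\rtimes_{A_1}\mathbb Z$ [AEE], the map $1-[A_1]$ vanishes on $K^1(\mathbb T^2)$. On $K^0(\mathbb T^2)$ its image is generated by $c$ times the Bott class. This gives Abadie's computation of $K_0$ [A1] in the form
$$0\to\mathbb Z[1]\oplus(\mathbb Z/c)\,\mathbf t\to K_0(A)\to\mathbb Z^2\to0,\qquad[E_V]=(\operatorname{rank}V)[1]+(\deg V)\,\mathbf t.\tag{12}$$
In particular, dualities preserve $c$. Also $[1]$ is primitive in $\mathcal K=K_0(A)/\text{torsion}\cong\mathbb Z^3$.

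The next proposition is closely related to Gabriel's computation of the pairings [G] and to Abadie's Morita classification [A2]. We prove it because we need all parameters and we need the connections. The cancellation argument follows Rieffel [R1, R2].

**Proposition 8.**

1. *The map $\operatorname{ch}$ identifies $\mathcal K$ with $\mathcal L=\{(r+m\cdot\theta,m):(r,m)\in\mathbb Z^3\}$.*
2. *Every primitive element of $\mathcal K$ of positive dimension is the class of a duality.*
3. *Every element of $K_0(A)$ of positive dimension is the class of a module $E_V\otimes_BP$. Here $P$ is a duality, $E_V$ is formed over $B$, and $\operatorname{rank}V=\gcd(r,m_1,m_2)$.*
4. *Modules with the same class in $K_0(A)$ are isomorphic.*

*Proof.* (1) By Lemma 7, $\operatorname{ch}\mathcal K\supset\mathcal L$. Both groups have rank three, so $\operatorname{ch}$ is injective on $\mathcal K$, and we may regard $\mathcal L$ as a subgroup of finite index.

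If $\mathcal L\ne\mathcal K$, there are a prime $q$ and an element $v\in(\mathcal L\cap q\mathcal K)\setminus q\mathcal L$. If $m(v)\equiv0\pmod q$, then $[1]\in q\mathcal K$, which is false. Otherwise, change $v$ by an element of $q\mathcal L$ so that $m(v)$ is primitive and $\dim v>0$. By Lemma 7, $v$ is the image of the primitive class $[1_B]$ under an isomorphism. This contradicts $v\in q\mathcal K$.

(2) By (1) and Lemma 7, the claim holds for classes whose image in $\mathcal K/\mathbb Z[1]$ is primitive. For a general primitive $v$, choose a basis $f_0=[1],f_1,f_2$ of $\mathcal K$ with $v\in\mathbb Zf_0+\mathbb Zf_1$.

For large $j$, the class $w=f_2+jf_0$ is represented by a duality $P$, with endomorphism algebra $B$. The image of $v$ in $\mathcal K/\mathbb Zw$ is primitive. So there is a duality $Q$ over $B$ with $[Q\otimes_BP]=v$.

(3) Write the image of the class in $\mathcal K$ as $nv$, with $v$ primitive and $n>0$. Choose $P$ for $v$ by (2). The corresponding element of $K_0(B)$ is $n[1]+k\mathbf t$ for some $k$. Take $V$ of rank $n$ and degree $k$.

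(4) Suppose first that $\theta\in\mathbb Q^2$. Choose a duality of least positive dimension. All dimensions over the corresponding algebra $B$ are integers, so Lemma 6 gives $B\cong D^c_0$. This is the algebra of continuous functions on a closed three-manifold. Complex vector bundles on a three-manifold are determined by rank and first Chern class, so cancellation holds.

For the remaining case we first show that left-invertible columns are dense in $A^3$, for every QHM $A$. Let $O\subset A^3$ be nonempty and open, and put $O'=GL_3(A)\,O$. The *length* of a finite sum of homogeneous elements is its top degree minus its bottom degree, plus one. The length of $0$ is zero. Choose a column $(b_1,b_2,b_3)\in O'$ of such sums with least total length.

Suppose that all $b_i$ are nonzero and that $b_3$ is longest. Let $\phi_i$ be the top component of $b_i$. Generic sections of line bundles on a surface have finitely many zeros, and these can be moved. So after a small perturbation, $h=\phi_1^*\phi_1+\phi_2^*\phi_2\in C(\mathbb T^2)$ is invertible. Replacing $b_3$ by
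$$b_3-\phi_3h^{-1}(\phi_1^*b_1+\phi_2^*b_2)$$
then shortens it, a contradiction.

Thus some $b_i$ is zero. Replacing it by a small nonzero scalar gives a left-invertible column in $O'$, and hence one in $O$. It follows that every QHM has Bass stable rank at most $3$ [R1]. The Bass–Warfield cancellation theorem [W] then says that a projective module with a free summand of rank $4$ is isomorphic to every module stably isomorphic to it.

Now let $\theta\notin\mathbb Q^2$. Dimensions are dense in $\mathbb R$, so for a given $E$ there is a duality $P$ with $4\dim P<\dim E$. By (3), $[E]=[P^4\oplus E']$ for some module $E'$. Cancellation over $\operatorname{End}P$ shows that every module in this class is isomorphic to $P^4\oplus E'$. ∎

As usual, isomorphisms of modules can be taken smooth and unitary.

## 5. Minimizers: proof of Theorem B

### The minimum

The exact scalar two-forms are the multiples of $X^*\wedge Y^*$. Let $\omega_E$ be the component of $\tau_E(F)/\dim E$ orthogonal to them. By (10) it is independent of $\nabla$. Orthogonality gives
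$$\mathrm{YM}(\nabla)=\|F-\omega_E1\|_2^2+|\omega_E|^2\dim E.\tag{13}$$
For part 1 we must show that the equation $F=\omega_E1$ has a solution.

The module $E_V$ carries the circle action $\beta_t=1\otimes\alpha_{\exp tZ}$. By restriction to $\Gamma^\infty(V)$, its $\beta$-invariant connections correspond to pairs $(D,M)$. Here $D=(D_X,D_Y)$ is a unitary connection on $V$, $M$ is a Hermitian endomorphism of $V$, and $\nabla_Z=2\pi iM/c$ on $\Gamma^\infty(V)$. The curvature is
$$F(X,Y)=[D_X,D_Y]-2\pi iM,\qquad F(W,Z)=\frac{2\pi i}c[D_W,M]\quad(W=X,Y).\tag{14}$$
We orient $\mathbb T^2$ so that $2\pi i\deg V=\int\operatorname{tr}[D_X,D_Y]$.

A line bundle $L_k$ of degree $k$, with a constant curvature connection and $M=k$, gives a flat connection on $E_{L_k}$. Every $V$ is a sum of line bundles, so every $E_V$ has a flat connection.

By Proposition 8 we may write $E=E_V\otimes_BP$ with $\operatorname{rank}V=n$. Add a scalar one-form to the connection on $P$ so that its curvature is $\omega_P$.

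The map $\nabla'\mapsto\nabla'\otimes1+1\otimes\nabla^P$ is a gauge-equivariant homeomorphism between the spaces of connections on $E_V$ and on $E$. Indeed, both are affine spaces over the skew-adjoint one-forms with values in $\operatorname{End}E_V=\operatorname{End}E$. The map preserves covariant derivatives of endomorphisms, and
$$F=F'+\omega_P1.\tag{15}$$
Taking $\nabla'$ flat shows that $\omega_E=\omega_P$ and that $F=\omega_E1$ has a solution. Part 1 now follows from (13). Moreover, $\mathcal M(E)$ is the moduli space of flat connections on $E_V$.

### Flat connections

Let $\nabla$ be a flat connection on a module $E$ over a QHM $A$. Since $\alpha_{\exp Z}=\mathrm{id}$, the operator $z=\exp\nabla_Z$ is a unitary endomorphism. It is parallel, so its spectrum is finite by §3. We obtain a canonical parallel decomposition $E=\bigoplus_{\lambda\in[0,c)}E_\lambda$, with $z=e(\lambda/c)$ on $E_\lambda$.

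On $E_\lambda$, the operators $e(-t\lambda/c)\exp(t\nabla_Z)$ form a circle action commuting with $\nabla$. Since $1$ lies in the span of $A_{-p}A_p$, every vector of weight $p$ lies in the submodule generated by the fixed vectors. That submodule is therefore dense.

Generating tuples form an open set, so finitely many fixed vectors generate $E_\lambda$. Normalizing them as in Step 3 of Proposition 4 gives a frame of fixed vectors, whose Gram projection has entries in $A_0^\infty$. Hence the fixed vectors are the sections of a bundle $V_\lambda$, and $E_\lambda=E_{V_\lambda}$.

The connection on $E_{V_\lambda}$ is invariant, with $M=\lambda$. By (14), flatness means
$$[D_X,D_Y]=2\pi i\lambda.\tag{16}$$
So $\lambda$ is rational, and $V_\lambda$ has rank $j_\lambda b_\lambda$ and degree $j_\lambda a_\lambda$ for some integer $j_\lambda$.

Conversely, any finite family of solutions of (16) gives a flat module. The construction is canonical, so two flat modules are unitarily equivalent exactly when the corresponding families are. By (12) and cancellation, the underlying module is the one of class $n[1]+k\mathbf t$ exactly when
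$$\sum j_\lambda b_\lambda=n,\qquad\sum j_\lambda a_\lambda\equiv k\pmod c.\tag{17}$$

We use the classical fact that the unitary solutions of (16) of rank $jb_\lambda$ on $\mathbb T^2$, modulo gauge, form $\operatorname{Sym}^j(\mathbb T^2)$ [At, AB]. For each of the finitely many families satisfying (17), fix bundles $V_\lambda$ and a unitary $\bigoplus E_{V_\lambda}\cong E$. Inducing connections gives a continuous bijection
$$\coprod_{(17)}\ \prod_\lambda\operatorname{Sym}^{j_\lambda}(\mathbb T^2)\longrightarrow\mathcal M(E).$$
The source is compact and the target is Hausdorff, so this is a homeomorphism.

It remains to replace $k$ by $g$, which equals $\gcd(n,c,k)$ by (12). Regard $\lambda$ as an element of $\mathbb Q/c\mathbb Z$. The substitution $\lambda\mapsto\lambda+1$ preserves denominators and replaces $k$ by $k+n$. For $u$ prime to $c\cdot n!$, the substitution $\lambda\mapsto u\lambda$ permutes the elements of each denominator at most $n$, and replaces $k$ by $uk$. These moves take $k$ to $g$ modulo $c$. This proves part 2.

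For part 3, note that (17) has exactly one solution when $n=1$. For $n\ge2$ it has a solution in which all $\lambda$ are integers. It also has a solution involving a denominator $2$, unless $n=2$ and both $c$ and $k$ are even. In that case $\{0,k\}$ and $\{1,k-1\}$ give distinct solutions. ∎

## 6. Non-minimal critical points: proof of Theorem C

**Reduction.** By Proposition 8, $E$ has a direct summand $E_V\otimes_BP$ with $\operatorname{rank}V=2$. If $n\ge2$, split a rank two summand off the bundle given there. If $\theta\notin\mathbb Q^2$, use $P^2$ for a duality with $2\dim P<\dim E$.

Since $d^*\omega_P=0$, the correspondence (15) preserves critical points. It also preserves non-parallel curvature and unboundedness of energy. So does taking the direct sum with a minimizer on the complement. We may therefore assume $E=E_V$, where $V$ has rank $2$ and some degree $k$.

Identifying $V$ with $L_j\oplus L_{k-j}$ gives a flat $\beta$-invariant connection $\nabla^{(j)}$, for which $M$ has eigenvalues $j$ and $k-j$. Define
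$$\mathcal E_j=\inf_\gamma\ \max_{0\le s\le1}\mathrm{YM}(\gamma(s)),$$
where $\gamma$ runs over continuous paths of $\beta$-invariant connections from $\nabla^{(0)}$ to $\nabla^{(j)}$. By uniqueness and continuous dependence, the flow preserves this class of paths.

**Step 1: $\mathcal E_j\to\infty$ as $j\to+\infty$.** Suppose $\mathcal E_j<K$. Take a path of energy less than $K$ and flow it for time $1$. By Lemma 5, (7) and (14), the new path satisfies
$$\|[D_X,D_Y]-2\pi iM\|_\infty\le C,\qquad\|DM\|_\infty\le C,\tag{18}$$
with $C$ independent of $j$.

So the eigenvalues $\lambda_+\ge\lambda_-$ of $M$ have bounded oscillation on $\mathbb T^2$. Integrating the trace in (18) gives $\lambda_++\lambda_-=k+O(1)$. Let $f(s)$ be the value of $\lambda_+$ at a fixed point of $\mathbb T^2$. There is $R>f(0)$, independent of $j$, such that $f(s)\ge R$ forces $\lambda_+-\lambda_-\ge1$ everywhere.

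For such $s$, the top eigenprojection $q$ of $M$ is smooth, and $\|Dq\|_\infty\le C$. The induced connection on the line bundle $qV$ has curvature
$$q[D_X,D_Y]q+q[D_Xq,D_Yq]q=2\pi i\lambda_++O(1).$$
Hence $\deg(qV)=f(s)+O(1)$.

If $j>\max(R,k/2)$, then $f(1)=j$. Let $s_0$ be the last parameter with $f(s_0)=R$. On $[s_0,1]$ the projection $q$ varies continuously, so $\deg(qV)$ is constant and equal to $j$. Evaluating at $s_0$ gives $j\le R+O(1)$. Thus $\mathcal E_j<K$ for only finitely many positive $j$.

**Step 2: $\mathcal E_j$ is a critical value.** Take a path with maximal energy at most $\mathcal E_j+\varepsilon$, and flow it for time $2$. Some point of the resulting path has energy at least $\mathcal E_j$. By (9), its trajectory contains, at some time in $[1,2]$, an invariant connection with
$$\mathcal E_j\le\mathrm{YM}\le\mathcal E_j+\varepsilon,\qquad\|d_\nabla^*F\|_2^2\le\varepsilon .$$
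Let $\varepsilon\to0$. By Lemma 5 and Proposition 4, a sequence of these connections converges modulo gauge to a critical point $\nabla$ of energy $\mathcal E_j$.

Gauge equivalence is closed, so $\beta_t\nabla\beta_t^{-1}$ is gauge equivalent to $\nabla$ for every $t$. The operator $\exp(t\nabla_Z)\beta_t^{-1}$ is a gauge transformation. Hence there are unitaries $u_t\in\operatorname{End}E$ with
$$e^{t\nabla_Z}\,\nabla\,e^{-t\nabla_Z}=u_t\nabla u_t^*.\tag{19}$$

**Step 3: if $\mathcal E_j>0$, the curvature of $\nabla$ is not parallel.** Suppose it is parallel. The components of $F$ then commute with every $\nabla_W$, and hence with each other. By §3 they generate a finite-dimensional commutative algebra.

The left side of (19) equals $\nabla+tF(Z,\cdot)$ and has curvature $F$. Therefore $u_t$ commutes with $F$, and
$$[\nabla_W,u_t]=-tF(Z,W)\,u_t\qquad(W\in\mathfrak g).$$
Suppose $F(Z,W)$ has a nonzero eigenvalue, with spectral projection $q$. Then the elements $u_tq$, for $t\in\mathbb R$, are nonzero eigenvectors of the skew-symmetric operator $[\nabla_W,\cdot\,]$ with distinct eigenvalues. This is impossible in the separable space $L^2(\operatorname{End}E)$.

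So $F(Z,\cdot)=0$, and $F=x\,X^*\wedge Y^*$ with $x$ parallel. Then $F=d_\nabla(-xZ^*/c)$. Since $d_\nabla^*F=0$, this forces $F=0$, contradicting $\mathcal E_j>0$. ∎

## 7. Two statements in the literature

In this section $X,Y,Z$ are orthonormal, $\hbar=1$ and $\mu>0$.

Theorem B gives $\min\mathrm{YM}=2\pi^2/\mu$ on $\Xi$, attained by (11), in agreement with Lee. In [KLP, Theorem 5.1], as restated in [BKL, §2.2], a smaller value is claimed after adding $i\cos(a\pi x/\mu)$ to $\nabla_Z$, for a suitable real $a\ne0$. That function defines an endomorphism of $\Xi$ only when $a\in\mathbb Z$. In that case (13) shows that the energy increases, by $c^2\mu+\pi^2a^2/\mu$.

Kang's Grassmannian connection differs from (11) by the operator $f\mapsto R\langle\nabla R,f\rangle$. Her function $R$ is supported in an interval of length less than one, so this operator lies in the commutative algebra $B_0$. All the connections in her main theorem therefore lie in $\nabla+\mathfrak g^*\otimes B_0^\infty$. On this affine space $\mathrm{YM}$ is convex and attains its global minimum. Every critical point of that form is consequently a global minimizer, contrary to the final remark of [K, §5].
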